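\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Est}{E_{\mathrm{str}}}
\newcommand{\est}{e_{\mathrm{str}}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\head}[2]{\medskip\noindent\textsf{(#1)} \textbf{#2.}\ }

\begin{document}

\title{\textbf{On the String-Theoretic Euler Number of Weighted Absolutely Isolated Singularities and of Terminal Threefolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

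\begin{abstract}
\noindent We compute the string-theoretic $E$-function of the log-terminal singularities which are resolved, up to quotient singularities, by weighted blow-ups of points adapted to a hyperplane section. No Newton non-degeneracy is assumed. The class contains all canonical Brieskorn singularities, all isolated canonical hypersurface singularities with a simple hyperplane section, and all terminal threefold singularities other than cyclic quotients. For every terminal threefold point we obtain a closed formula for the string-theoretic Euler number in terms of a root system, a monodromy operator and the orders of the periods. In the Gorenstein case these numbers satisfy the descending chain condition, and among the classes of such points with bounded string-theoretic Euler number we characterize those of bounded string-theoretic index. Finally, every rational number is the string-theoretic Euler number of a projective Gorenstein terminal threefold.
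\end{abstract}

\section{Introduction}

Dais \cite[Thm.~1.8]{D} evaluated Batyrev's function $\Est$ for the singularities
\begin{equation}\label{ANL}
t^{n+1}+y_1^{\ell}+\dots+y_r^{\ell}=0,\qquad 2\le \ell\le\min(r,n+1),
\end{equation}
when $\ell$ divides $n$ or $n+1$. He deduced that the denominators of string-theoretic Euler numbers are unbounded in a fixed dimension, contrary to \cite[Conj.~5.9]{B1}, and left open the question of which classes have bounded denominators. The A-D-E singularities were treated in \cite{DR,S}. Schepers and Veys \cite{SV} then gave a formula for all canonical Brieskorn singularities, and an algorithm for Newton non-degenerate hypersurfaces. They also identified $\Est$ with a residue of the Hodge zeta function. Consequently the recent formulae of \cite{AGGL} reduce a suspension $t^N+g$ to an embedded resolution of $g$.

Here we treat a class of equations which need be neither non-degenerate nor suspensions. It is large enough to settle the computation for all terminal threefold singularities. As $\Est$ is unchanged by a crepant terminalization, these account for all local correction terms on canonical threefolds.

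\head{a}{Local string-theoretic invariants}
Put $\LL=uv$ and $\ee(x)=\exp(2\pi i x)$. Write $E(Z)$ for the Hodge--Deligne polynomial of a variety $Z$, and $e(Z)$ for its Euler number. Let $(Y,\Delta)$ be a log-terminal pair, with $\Delta$ not necessarily effective. Let $\varphi$ be an snc-desingularization with $K_{\widetilde Y}=\varphi^*(K_Y+\Delta)+\sum(c_j-1)D_j$ and open strata $D_J^\circ$. The \emph{contribution} of a locally closed set $Z\subseteq Y$ is
\[
\sum_J E(D_J^\circ\cap\varphi^{-1}Z)\prod_{j\in J}\frac{\LL-1}{\LL^{c_j}-1}.
\]
It is additive in $Z$ and independent of $\varphi$, so it can be computed on any crepant proper birational model of the pair \cite{B1,B2}. For $\Delta=0$ we denote the contribution of a point $0\in X$ by $\Est(X,0)$. Its limit for $u,v\to1$ is the \emph{string-theoretic Euler number} $\est(X,0)$, whose denominator is the \emph{string-theoretic index}. If $0$ is the only singular point, then $\Est(X)=E(X\setminus\{0\})+\Est(X,0)$.

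\head{b}{Some auxiliary functions}
For an automorphism $w$ of finite order of a rational vector space, set
\[
\eta(w):=\sum_c\frac{n_c}{c},\qquad\text{where}\quad\det(z-w)=\prod_{c\ge1}(z^c-1)^{n_c},\quad n_c\in\ZZ .
\]
For an automorphism $T$ of finite order of a variety $M$, set
\[
\eta(M,T):=\sum_i(-1)^i\eta(T\,|\,H^i_c(M))=\sum_c \frac{e(M_c/T)}{c},
\]
where $M_c$ is the union of the orbits of length $c$.

Let $M$ be smooth, and let $\theta$ be a second automorphism of finite order commuting with $T$. Its \emph{age} at a fixed point is $\sum\alpha_j$, where the tangent eigenvalues are $\ee(\alpha_j)$, $0\le\alpha_j<1$. For a stable locally closed $Z\subseteq M$, let $Z^\theta_a$ be the set of fixed points of age $a$ in $Z$, and put
\[
[Z;\theta]_T:=\sum_a E(Z^\theta_a/T)\,\LL^a .
\]

For positive rational weights $q=(q_i)$ write $|q|=\sum q_i$ and $\tau_\lambda=\operatorname{diag}(\ee(\lambda q_i))$. A \emph{quasihomogeneous} polynomial will always have weight $1$ and an isolated critical point at the origin. A \emph{semiquasihomogeneous} germ is such a polynomial, its \emph{principal part}, plus terms of higher weight.

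\head{c}{Weighted absolutely isolated singularities}
Let $r\ge2$, and let $F(s,y_1,\dots,y_r)$ be a polynomial such that $X_F=\{F=0\}$ and its section $s=0$ both have an isolated singularity at $0$. Let $T$ be a diagonal automorphism of order $I\geq1$ such that $F$ is semi-invariant, $s\circ T=\ee(-1/I)s$, and $\langle T\rangle$ acts freely on $X_F\setminus\{0\}$ near $0$. We study
\[
X=X_F/T\qquad\text{with the function}\quad t=s^I .
\]
Hypersurfaces are the case $I=1$. Without changing the quotient we may replace $s$ by a root of $s$, so that $t=s^m$ and $s\circ T=\ee(-1/m)s$. Fractional powers of $t$ are understood in this way.

Let $P$ be a $T$-orbit of singular points of the fibre $s=0$, marked with a number $a_P$. At the start, $P=\{0\}$ and $a_P=1/I$. Suppose that at a point of $P$ there are ambient local coordinates $(s,y)$, semi-invariant under its stabilizer, in which $F(0,y)$ is semiquasihomogeneous, with weights $q=q_P$ and principal part $g$. Transport them by $T$ to the other points of $P$, and put
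\begin{gather*}
\rho_P:=\min\Bigl\{\tfrac{j}{1-\langle q,\mathbf n\rangle}\ \Big|\ t^jy^{\mathbf n}\text{ occurs in }F,\ \langle q,\mathbf n\rangle<1\Bigr\}>0,\\
b_P:=a_P+\rho_P(|q_P|-1).
\end{gather*}
Such monomials exist, for otherwise $F=0$ would be singular along the $s$-axis. The substitution $y_i=t^{\rho_Pq_i}y_i'$ gives $F=t^{\rho_P}F'(s,y')$, where $F'(0,y')$ is $g(y')$ plus terms of lower weight. Define the \emph{cone} and the \emph{bubble}
\[
C_P:=\coprod_{p\in P}\{g(y)=0\},\qquad B_P:=\coprod_{p\in P}\{F'(0,y')=0\},
\]
with smooth loci $C_P^\circ$ and $B_P^\circ$. The automorphism $T$ acts on $C_P$. In the coordinates $y'$, and so on $B_P$, it acts as $T_P:=T\tau_{\rho_P}$. The bubble has finitely many singular points. Their orbits $P'$ are the \emph{successors} of $P$. We mark them with $a_{P'}:=b_P$ and repeat the construction with $F'$.

\begin{definition}
$(X,0)$ is \emph{weighted absolutely isolated} if the coordinates can be chosen so that every step is possible and the process ends.
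\end{definition}

One more number is attached to $P$. Let $C_J\subseteq C_P^\circ$ be the set on which exactly the $y_i$ with $i\in J$ are non-zero. Let $Y_J$ be its quotient by $T$ and by the weighted $\CC^*$-action. Let $\Lambda_J$ be the lattice of all $(k,\lambda)\in\ZZ\times\mathbb R$ for which $T^k\tau_\lambda$ fixes $C_J$ pointwise. We put
\[
\gamma_P:=\sum_{C_J\neq\varnothing} e(Y_J)/\operatorname{covol}(\Lambda_J).
\]

\head{d}{The root data of a terminal threefold point}
By Reid \cite[(3.2), (6.4)]{R}, a terminal threefold singularity of Gorenstein index $I$ which is not a cyclic quotient has a presentation $X_F/T$ as above in which $F(0,y)=0$ is a Du Val singularity. The classes of square $-2$ in the second homology of the Milnor fibre of $t$ form a root system $\Phi$ of type $A_n$, $D_n$ or $E_n$. Let $w\in\operatorname{Aut}(\Phi)$ be the monodromy of $t$. It lies in the Weyl group $W(\Phi)$ if $I=1$.

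Let $\omega$ generate the relative canonical sheaf of $X_F$ over the $s$-line. For $\beta\in\Phi$ and $x\ge0$ put
\[
\val(\beta):=\operatorname{ord}_t\int_\beta\omega,\qquad \Phi_{>x}:=\{\beta\in\Phi\mid\val(\beta)>x\}.
\]
Then $\Phi_{>x}$ is a $w$-stable subsystem. Let $w_x$ be an element of the coset $wW(\Phi_{>x})$ which preserves a positive system of $\Phi_{>x}$. It is unique up to conjugacy, and it acts on the whole span of $\Phi$. The \emph{depth} is the least $x\ge0$ for which $w$ itself preserves a positive system of $\Phi_{>x}$.

\head{e}{Main results}
We begin with the case of a single weighted blow-up.

\begin{proposition}\label{QH}
Let $X\subset\CC^{r+1}$ be defined by a semiquasihomogeneous germ with weights $q$, $|q|>1$, and monodromy $h$ on the middle cohomology of its Milnor fibre. Let $d$ be a common denominator of the $q_i$. Let $n_k$ be the number of $i$ with $kq_i\in\ZZ$, and let $h_{k,p}$ be the coefficient of $z^p$ in $\prod_{kq_i\in\ZZ}(z^{q_i}-z)/(1-z^{q_i})$. Then
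\begin{align*}
\Est(X,0)&=1+\frac{\LL-1}{\LL^{d(|q|-1)}-1}\sum_{k=0}^{d-1}(-1)^{n_k}\LL^{\sum_i\lceil kq_i\rceil-k}\sum_{p\in\ZZ}h_{k,p}\,u^{p-1}v^{n_k-p-1},\\
\est(X,0)&=1+(-1)^{r+1}\frac{\eta(h)}{|q|-1}.
\end{align*}
\end{proposition}

\begin{theorem}\label{MAIN}
\emph{(i)} If $(X,0)$ is log-terminal and weighted absolutely isolated, then
\begin{multline}\label{EMAIN}
\Est(X,0)=(\LL-1)\sum_P\sum_{k\ge1}\Bigl(\LL^{-kb_P}[B_P^\circ;T_P^k]_{T_P}\\
+\sum_{0<\lambda<k\rho_P}\LL^{-ka_P-\lambda(|q_P|-1)}[C_P^\circ;T^k\tau_\lambda]_T\Bigr),
\end{multline}
where $\lambda$ is rational, and
\begin{equation}\label{eMAIN}
\est(X,0)=\sum_P\frac1{b_P}\Bigl(\eta(B_P^\circ,T_P)+\frac{\rho_P\,\gamma_P}{a_P}\Bigr).
\end{equation}
\emph{(ii)} In every dimension, $(X,0)$ is weighted absolutely isolated if $F(0,y)$ is a simple \emph{(}A-D-E\emph{)} singularity. The same holds if $I=1$ and $F=F_1(t,y)+F_2(z)$, with $F_1(0,y)$ simple and $F_2$ quasihomogeneous in further variables $z$.
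\end{theorem}

The fixed loci in \eqref{EMAIN} are coordinate sections of the cones and bubbles, and the series is a finite sum of simple and double geometric series. The last case of (ii) contains every Brieskorn singularity. For \eqref{ANL}, without any divisibility condition, see Example \ref{EX}\,(i).

\begin{theorem}\label{THREE}
For every terminal threefold singularity of Gorenstein index $I$,
\begin{equation}\label{e3}
\boxed{\ \est(X,0)=I+\int_0^\infty\frac{\eta(w_x)}{(x+1/I)^2}\,dx .\ }
\end{equation}
\end{theorem}

Here $\eta(w_x)$ is a step function with finitely many jumps. For a cyclic quotient point take $\Phi=\varnothing$; then \eqref{e3} is the known value $\est=I$ \cite{B1}. The corresponding simplification of the $E$-function is \eqref{E3} below.

For a Gorenstein point we compute the depth with a function $t$ for which the rank $n$ is minimal.

\begin{theorem}\label{INDEX}
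\emph{(i)} The numbers $\est(X,0)$ of all Gorenstein terminal threefold singularities contain no infinite strictly decreasing sequence.

\emph{(ii)} A class of such singularities on which $\est$ is bounded above has bounded string-theoretic index if and only if it has bounded depth.

\emph{(iii)} The numbers in \emph{(i)} represent every class of $\QQ/\ZZ$. In each dimension $\ge3$, every rational number equals $\est(V)$ for some projective variety $V$ with Gorenstein terminal singularities.
\end{theorem}

\begin{remark}
(i) Zeta functions of semiquasihomogeneous germs were studied through one weighted blow-up in \cite{BBV}, using \cite{LMVV}. Proposition \ref{QH} is an explicit evaluation of this kind, and resembles Vafa's formula \cite{V}. The rescaling process of (c) is known in K\"ahler geometry as a bubble tree \cite{O}. For Du Val points its relation to periods and root subsystems appears in \cite{Tz}. The pairs $(w,\val)$ are the root valuation data of \cite{GKM}. A descending chain condition for stringy $E$-functions was asked about in \cite{Tk}.

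(ii) We do not obtain a formula for arbitrary isolated hypersurface singularities of dimension $\geq4$, because a bubble may have singular points which are not semiquasihomogeneous. In Theorem \ref{INDEX}\,(ii) both implications fail without the bound on $\est$; see Example \ref{EX}\,(iii).
\end{remark}

\section{On the contributions of orbifold strata}

\head{a}{The McKay formula}
All our computations rest on the following form of a theorem of Batyrev.

\begin{lemma}\label{MCKAY}
Let a finite abelian group $G$ act generically freely on a smooth quasiprojective variety $M$. Let $x_1,\dots,x_p$ be semi-invariant functions which are part of a coordinate system at each point of $D=\{x_1=\dots=x_p=0\}$. Assume that $K_{M/G}+\Delta$ pulls back to $K_M+\sum(1-c_j)\operatorname{div}(x_j)$, with $c_j>0$. For a $G$-stable locally closed $Z\subseteq D$, the contribution of $Z/G$ is
\[
(\LL-1)^p\sum_{(\theta,\nu)}\LL^{-\sum c_j\nu_j}\sum_aE(Z^\theta_a/G)\,\LL^a .
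\]
The sum is over $\theta\in G$ and $\nu\in\QQ_{>0}^p$ with $x_j\circ\theta=\ee(-\nu_j)x_j$, and ages are taken on $D$.
\end{lemma}

\begin{proof}
By \cite[Thm.~7.5]{B2}, the stringy $E$-function of the quotient pair equals the orbifold $E$-function of the $G$-pair. Applying this to invariant open sets and subtracting gives the same equality over $Z/G$. If $x_j\circ\theta=\ee(\alpha_j)x_j$ with $0\le\alpha_j<1$, the term of $\theta$ in the orbifold $E$-function is
\[
\sum_aE(Z_a^\theta/G)\,\LL^a\prod_j\LL^{c_j\alpha_j}\frac{\LL-1}{\LL^{c_j}-1}.
\]
Now expand each factor in powers of $\LL^{-c_j}$.
\end{proof}

We shall write weighted blow-ups in homogeneous coordinates, so that $G$ is the product of $\CC^*$ and a finite group. The formula remains valid. To see this, stratify $Z$ by the first non-vanishing homogeneous coordinate $y'_i$, and apply the lemma to the slice $y_i'=1$ and its finite stabilizer. The $c_j$ are read off on the slices. Ages are unaffected, because isotropy groups act trivially along the $\CC^*$-orbits. We also use that dividing by a $\CC^*$-action with finite stabilizers divides $E$ by $\LL-1$.

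\head{b}{Proof of Proposition \ref{QH}}
Let $g$ be the principal part and $C=\{g=0\}$. Perform the weighted blow-up $y_i=x^{dq_i}y_i'$. The strict transform is smooth along its divisor $x=0$, which is $C\setminus\{0\}$. The residue form vanishes there to order $d(|q|-1)-1$. At a fixed point of $C\setminus\{0\}$ the age of $\tau_\lambda$ is $\sum\{\lambda q_i\}-\{\lambda\}$, where braces denote fractional parts. Lemma \ref{MCKAY}, with $\lambda=d\nu$, gives
\[
\Est(X,0)=\sum_{\lambda>0}\bigl(E(C^{\tau_\lambda})-1\bigr)\phi(\lambda),\qquad\phi(\lambda):=\LL^{\lfloor\lambda\rfloor-\sum\lfloor\lambda q_i\rfloor}.
\]
Let $n_\lambda$ be the dimension of the fixed space of $\tau_\lambda$. If $\lambda\notin\ZZ$, then $g$ vanishes on this space, so $E(C^{\tau_\lambda})=\LL^{n_\lambda}$. If $\lambda=k\in\ZZ$, then $g$ is $\tau_k$-invariant, so its restriction to the fixed space still has an isolated critical point. By \cite[Prop.~2.8]{D}, or directly if $n_k\le2$,
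\[
E(C^{\tau_k})=\LL^{n_k-1}+(-1)^{n_k}(\LL-1)H_k,\qquad H_k:=\sum_ph_{k,p}u^{p-1}v^{n_k-p-1}.
\]
In both cases the part of the summand not involving $H_k$ is $\phi(\lambda^-)-\phi(\lambda)$. These parts telescope to $1$, so
\[
\Est(X,0)=1+(\LL-1)\sum_{k\ge1}(-1)^{n_k}H_k\,\phi(k).
\]
Now $n_k$ and $H_k$ are even and $d$-periodic in $k$, and $\phi(k+d)=\LL^{-d(|q|-1)}\phi(k)$. Expressing the series by its terms with $-d<k\le0$ yields the first formula.

Let $M=\{g=1\}$, on which the monodromy is $\tau_1$. Then $H_k(1,1)$ is the dimension of the $\tau_1$-invariant part of $\widetilde H^{n_k-1}(M^{\tau_k})$. Hence $(-1)^{n_k}H_k(1,1)=1-e(M^{\tau_k}/\tau_1)$. The mean of this over $k$ is $1-\eta(M,\tau_1)=(-1)^{r+1}\eta(h)$, which gives the second formula.\qed

\section{Weighted blow-ups and the proof of Theorem \ref{MAIN}}

\noindent$\blacktriangleright$ \textbf{One step of the process.}
Fix $P$ and drop it from $a,b,\rho,q$. On $\{F=0\}$ near $P$ consider
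\[
\Omega=t^{a}\,\frac{dt}{t}\wedge\omega_F,\qquad\omega_F=\frac{dy_1\wedge\dots\wedge dy_r}{d_yF}.
\]
Up to a unit, $\Omega$ is independent of the coordinates $y$. A power of $\Omega$ descends to the quotient by $T$, and we equip this quotient with $\Delta=-\operatorname{div}\Omega$. Let $\mathcal E_P$ be the contribution of the point $P/T$. At the start $\Omega$ generates the canonical sheaf of the original $X_F$. Thus $\Delta=0$ and $\mathcal E_P=\Est(X,0)$ there.

Choose $m$ so that $m\rho$ and all $m\rho q_i$ are integers. At each point of $P$ perform the weighted blow-up
\[
s=xs',\qquad y_i=x^{m\rho q_i}y_i',\qquad F=x^{m\rho}\widetilde F(x,s',y').
\]
The group $G=\CC^*\times\langle T\rangle$ acts. Here $T$ fixes $x$, and $\xi\in\CC^*$ sends $(x,s',y_i')$ to $(\xi^{-1}x,\xi s',\xi^{m\rho q_i}y_i')$. The quotient of $\{\widetilde F=0,\ (s',y')\ne0\}$ by $G$ is a proper birational modification of $\{F=0\}/T$, with exceptional set $x=0$. On each slice, $\Omega$ is
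\begin{equation}\label{DISC}
x^{mb-1}s'^{\,ma-1}
\end{equation}
times a generator of the canonical sheaf. In particular $b$ is a positive multiple of the log discrepancy of a divisor over $X$. So all $a_P$ and $b_P$ are positive.

\smallskip
\noindent$\bullet$ \textsc{the chart} $s'=1$. Here $x=s$, the equation is $F'=0$, the exceptional set is $B_P$, and $\Omega=t^b\frac{dt}t\wedge\omega_{F'}$. The singular points of $B_P$ therefore contribute $\sum_{P'}\mathcal E_{P'}$. Apply Lemma \ref{MCKAY} to $B_P^\circ$, with $c_1=mb$, $\theta=T^k$ and $\nu=k/m$. Its contribution is $\mathcal S(B_P^\circ,T_P,b)$, where
\[
\mathcal S(Z,T,b):=(\LL-1)\sum_{k\ge1}\LL^{-kb}[Z;T^k]_T .
\]

\noindent$\bullet$ \textsc{the locus} $x=s'=0$. Since $\widetilde F(0,0,y')=g(y')$, this locus is $C_P^\circ$. Along it $\{\widetilde F=0\}$ is smooth, and $x,s'$ are part of a coordinate system. By \eqref{DISC}, Lemma \ref{MCKAY} applies with $(c_1,c_2)=(mb,ma)$. The conditions on $(\theta,\nu)$ say that $k:=m(\nu_1+\nu_2)$ is an integer and that $\theta=(\ee(\nu_1),T^k)$. Put $\lambda=m\rho\nu_1$. Then $\nu_1,\nu_2>0$ means $0<\lambda<k\rho$. Moreover $\theta$ acts on $C_P^\circ$ as $T^k\tau_\lambda$, and
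\[
c_1\nu_1+c_2\nu_2=ka+\lambda(|q|-1).
\]
One factor $\LL-1$ is absorbed by the $\CC^*$-quotient, so the contribution is
\[
\mathcal N_P:=(\LL-1)\sum_{k\ge1}\ \sum_{0<\lambda<k\rho}\LL^{-ka-\lambda(|q|-1)}[C_P^\circ;T^k\tau_\lambda]_T .
\]
Altogether
\begin{equation}\label{STEP}
\mathcal E_P=\mathcal N_P+\mathcal S(B_P^\circ,T_P,b_P)+\sum_{P'}\mathcal E_{P'} .
\end{equation}
Summing over $P$ proves \eqref{EMAIN}.

\medskip
\noindent$\blacktriangleright$ \textbf{The Euler number.}
Let $u=v$ decrease to $1$. The ages are bounded, so they do not affect the limits. An orbit of length $c$ is fixed by $T^k$ exactly when $c$ divides $k$. Hence
\begin{equation}\label{LIM}
\mathcal S(Z,T,b)\longrightarrow\eta(Z,T)/b .
\end{equation}
The part of $\mathcal N_P$ coming from $C_J$ is $(\LL-1)^2E(Y_J)$ times a sum over $\Lambda_J$. It is a Riemann sum, with limit
\[
\frac{e(Y_J)}{\operatorname{covol}(\Lambda_J)}\iint_{0<\lambda<k\rho}\exp\bigl(-ka-\lambda(|q|-1)\bigr)\,dk\,d\lambda=\frac{e(Y_J)}{\operatorname{covol}(\Lambda_J)}\cdot\frac{\rho}{ab}.
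\]
This proves \eqref{eMAIN}.

\medskip
\noindent$\blacktriangleright$ \textbf{Simple sections.}
Suppose that $f=F(0,y)$ is simple at a point with stabilizer $\Gamma$. We first find semi-invariant formal coordinates in which $f$ is quasihomogeneous.

Choose a $\Gamma$-stable complement to the kernel of the Hessian and complete squares. This splits $f$ equivariantly into a non-degenerate quadratic form and a simple germ $f_1\in\mathfrak m^3$ in the remaining variables. Let $\xi_0$ be the Euler field of $f_1$ in some quasihomogeneous coordinates, and let $\xi$ be its average over $\Gamma$. As $f_1$ is semi-invariant, $\xi f_1=f_1$. Thus $\xi-\xi_0$ annihilates $f_1$. The partial derivatives of $f_1$ form a regular sequence, so the coefficients of $\xi-\xi_0$ lie in the Jacobian ideal, hence in $\mathfrak m^2$. The semisimple part of $\xi$ is therefore a $\Gamma$-invariant formal derivation which has the same linear part as $\xi_0$ and sends $f_1$ to $f_1$. Common eigenfunctions of this derivation and of $\Gamma$ give the required coordinates. We give the quadratic variables weight $1/2$ and write $g$ for $f$ in these coordinates.

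Let $\psi_1,\dots,\psi_\mu$ be a monomial basis of the Milnor algebra of $g$. All $\psi_l$ have weight $<1$, since $g$ is simple. For $j=1,2,\dots$ in turn, write the coefficient of $s^j$ in $F$ as a linear combination of the $\psi_l$ plus $\sum\phi_i\,\partial g/\partial y_i$, and substitute $y_i-s^j\phi_i(y)$ for $y_i$. By projecting to isotypic components we may take $s^j\phi_i$ to have the same character as $y_i$. In the limit
\begin{equation}\label{VERSAL}
F=g+\sum_l c_l(s)\psi_l .
\end{equation}
Not all $c_l$ vanish, because $F=0$ is not singular along a curve. Truncating the formal coordinates at a high order changes none of $g$, $\rho_P$ and $B_P$.

Each component of $B_P$ is thus a non-central fibre of the semiuniversal deformation of $g$. Its singular points are simple and have smaller Milnor number \cite{Br,Sl}. So the process can be continued, and it ends.

If $F=F_1+F_2$, apply these coordinate changes to $F_1$ only. The bubble has an equation $F_1'(0,y')+F_2(z')=0$. Its singular points have $z'=0$ and are singular points of $F_1'(0,y')=0$. The same induction applies.\qed

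\section{Terminal threefolds and the proof of Theorem \ref{THREE}}

Let $r=3$, let $F(0,y)$ be simple, and run the process with the coordinates \eqref{VERSAL}. All cones and bubbles have Du Val singularities, and $b_P>a_P$. Let $\widetilde C_P$ and $\widetilde B_P$ be the minimal resolutions, and let $R_P\subset\widetilde C_P$ be the exceptional curve. Denote the initial orbit by $O$.

\head{a}{Comparison with the trivial family}
The derivation of \eqref{STEP} applies equally to the equation $F=g$, with the same $T$, $a_P$ and $\rho_P$. The term $\mathcal N_P$ is unchanged, and the bubble is now $C_P$ itself. This family has the equivariant crepant resolution $\widetilde C_P\times\CC$. Computing both point contributions on it by Lemma \ref{MCKAY}, we get
\[
\mathcal S(R_P,T,a_P)=\mathcal N_P+\mathcal S(\widetilde C_P,T_P,b_P).
\]
Near a successor $P'$, the surface $B_P$ is formally and equivariantly isomorphic to $C_{P'}$. Hence
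\[
\mathcal S(\widetilde B_P,T_P,b_P)=\mathcal S(B_P^\circ,T_P,b_P)+\sum_{P'}\mathcal S(R_{P'},T,a_{P'}).
\]
Inserting both identities into \eqref{EMAIN} gives
\begin{equation}\label{E3}
\Est(X,0)=\mathcal S(R_O,T,1/I)+\sum_P\Bigl(\mathcal S(\widetilde B_P,T_P,b_P)-\mathcal S(\widetilde C_P,T_P,b_P)\Bigr).
\end{equation}
For $I=1$ the first term is $1+n\LL$.

\head{b}{Vanishing cycles}
We use two classical facts \cite{Br,L,Sl}.

\begin{itemize}
\item[(D1)] A one-parameter deformation of a surface with Du Val points has a simultaneous minimal resolution after a finite base change.
\item[(D2)] Let $B$ be a fibre of the $\CC^*$-equivariant semiuniversal deformation of a Du Val point. Then $\widetilde B$ is diffeomorphic to the Milnor fibre. A root in $H_2(\widetilde B,\ZZ)$ has period zero for the residue form if and only if it is supported on the exceptional curves.
\end{itemize}

Let $M_P$ be the disjoint union of the Milnor fibres of $s$ at the points of $P$. It lies in $M_O$, and its roots form a $w$-stable subsystem $\Phi_P\subseteq\Phi$. For any $w$-stable subsystem $\Psi$, choose $\bar w\in wW(\Psi)$ preserving a positive system of $\Psi$, and put
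\[
\delta(\Psi):=\eta(\bar w\,|\,\QQ\Psi)-\eta(w\,|\,\QQ\Psi).
\]
This is additive for orthogonal unions of $w$-stable subsystems.

\begin{lemma}\label{ROOTS}
\emph{(i)} The systems $\Phi_{P'}$ of the successors of $P$ are mutually orthogonal subsystems of $\Phi_P$. Every root of $\Phi_P$ outside them has valuation $b_P-1/I$.

\emph{(ii)} $\eta(R_P,T)-\eta(P,T)=\eta(w\,|\,\QQ\Phi_P)+\delta(\Phi_P)$.

\emph{(iii)} $\eta(\widetilde C_P,T_P)-\eta(\widetilde B_P,T_P)=\delta(\Phi_P)-\sum_{P'}\delta(\Phi_{P'})$.
\end{lemma}

\begin{proof}
(i) Put $\|y\|=(\sum|y_i|^{2K/q_i})^{1/2K}$, where all $K/q_i$ are positive integers. On the region $N|t|^{\rho_P}\le\|y\|\le\varepsilon$, rescale $y$ by the weighted action to norm $1$. By the definition of $\rho_P$, the rescaled equation is $C^1$-close to $g$ when $N$ is large and $\varepsilon,t$ are small. So the norm has no critical points on this part of the fibre, which is therefore a collar. Hence $M_P$ retracts, compatibly with monodromy, onto the part $\|y'\|\le N$ of the fibre of $F'=0$. This part is a smoothing of a compact deformation retract of $B_P$.

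By (D1) we may identify $H_2(M_P)$ with $H_2(\widetilde B_P)$. Then $\Phi_{P'}$ becomes the set of roots supported over $P'$, which proves orthogonality. By induction, $\omega$ is a unit times $t^{a_P-1/I}\omega_F$ near $P$. Also $\omega_F=t^{b_P-a_P}\omega_{F'}$, and the unit tends to a non-zero constant on each component of the bubble. Thus $t^{-(b_P-1/I)}\int_\beta\omega$ tends to a non-zero multiple of the period of $\beta$ on $\widetilde B_P$. Now apply (D2).

(ii) The left side is $\eta(T\,|\,H_2(\widetilde C_P))$, and the right side is $\eta(\bar w\,|\,\QQ\Phi_P)$. Both $T$ and $\bar w$ act on a union of $\kappa=|P|$ copies of the same connected Dynkin diagram, permuting the copies cyclically. The boundary of $M_P$ is the link of $C_P$, and the monodromy acts on its homology as $T$ does. The first homology of this link is the discriminant group of both lattices. The Weyl group acts trivially on the discriminant group, whereas the automorphisms of a connected Dynkin diagram act faithfully on it. So $T^\kappa$ and $\bar w^\kappa$ have the same order on one copy. Automorphisms of equal order of a connected Dynkin diagram are conjugate. Hence $T$ and $\bar w$ have the same characteristic polynomial.

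(iii) With rational coefficients, specialization gives
\[
H_2(M_P)\Big/\bigoplus_{P'} H_2(M_{P'})\ \cong\ H_2(B_P)\ \cong\ H_2(\widetilde B_P)\Big/\bigoplus_{P'} H_2(\widetilde C_{P'}).
\]
The monodromy is parallel transport from $s$ to $\ee(1/m)s$ followed by $T$. It therefore corresponds to $T_P$ under these isomorphisms. Applying (ii) to the successors, we obtain
\[
\eta(T_P\,|\,H_2(\widetilde B_P))=\eta(w\,|\,\QQ\Phi_P)+\sum_{P'}\delta(\Phi_{P'}).
\]
On $\widetilde C_P$ the maps $T_P$ and $T$ are isotopic. The surfaces $\widetilde C_P$ and $\widetilde B_P$ have the same $H_0$, and no homology outside degrees $0$ and $2$. By Poincar\'e duality, subtracting the last equation from (ii) proves (iii).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{THREE}.}
By \eqref{E3}, \eqref{LIM} and Lemma \ref{ROOTS},
\begin{align*}
\est(X,0)&=I\bigl(1+\eta(w)+\delta(\Phi)\bigr)-\sum_P\frac{\delta(\Phi_P)-\sum_{P'}\delta(\Phi_{P'})}{b_P}\\
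&=I+I\eta(w)+\sum_P\delta(\Phi_P)\Bigl(\frac1{a_P}-\frac1{b_P}\Bigr).
\end{align*}
By Lemma \ref{ROOTS}\,(i), $\Phi_{>x}$ is the orthogonal union of the $\Phi_P$ with $a_P\le x+1/I<b_P$. The last sum is therefore $\int_0^\infty\delta(\Phi_{>x})(x+1/I)^{-2}dx$. Finally, $W(\Phi_{>x})$ acts trivially on $\QQ\Phi/\QQ\Phi_{>x}$, so $\eta(w_x)=\eta(w)+\delta(\Phi_{>x})$. This gives \eqref{e3}.\qed

\section{The string-theoretic index and some examples}

\head{a}{Monotonicity}
The following lemma determines the sign of the jumps in \eqref{e3}.

\begin{lemma}\label{MONO}
Let $\sigma$ be an automorphism of a simply laced root system $\Psi$ preserving a positive system, and let $w\in\sigma W(\Psi)$. Then $\eta(w)\le\eta(\sigma)$, with equality if and only if $w$ preserves a positive system.
\end{lemma}

\begin{proof}
If $w$ preserves a positive system, it is conjugate to $\sigma$. Suppose it does not. If $w$ permutes $c$ components cyclically, then $\eta(w)$ on their span is $1/c$ times $\eta(w^c)$ on one of them. So we may assume that $\Psi$ is irreducible.

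Suppose first that $\Psi=A_n$ and $\sigma\ne1$. Then $-w$ is a permutation. On $\QQ^{n+1}$, a cycle of $-w$ of length $c$ contributes $1/c$ to $\eta(w)$ if $c$ is even, and $-1/(2c)$ if $c$ is odd. Write this as $c/4-\epsilon_c$. Then $\epsilon_2=0$ and $\epsilon_c>0$ for even $c>2$, while $\epsilon_1=3/4$ and $\epsilon_c>3/4$ for odd $c>1$. So $\eta(w)$ is maximal exactly when $-w$ is an involution with at most one fixed point. These $w$ are the conjugates of $\sigma$.

In the other cases $\sigma$ has $j\le2$ eigenvalues different from $1$. Let $f$ be the dimension of its fixed space in $V=\mathbb R\Psi$. As in \cite{Sp}, the dominant conjugate of a $w$-fixed vector is $\sigma$-fixed. Hence $V^w$ lies in a $W$-translate of $V^\sigma$. It is a proper subspace of it, because $V^\sigma$ contains a regular vector and $V^w$ does not. Thus $\dim V^w=f-i$ with $i\ge1$.

By M\"obius inversion, each eigenvalue of order $m$ contributes $m^{-2}\prod_{p\mid m}(-p)$ to $\eta$, the product being over primes. This is $1$ for $m=1$ and $-1/2$ for $m=2$, and it lies in $[-1/2,1/6]$ for all $m>1$. Therefore
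\[
\eta(\sigma)\ge f-j/2,\qquad\eta(w)\le f-i+(i+j)/6 .
\]
This proves $\eta(w)<\eta(\sigma)$ unless $(i,j)=(1,2)$. In that case $w$ has three eigenvalues different from $1$, and one of them is $-1$. Then $\eta(w)\le f-1-1/2+1/3<f-1\le\eta(\sigma)$.
\end{proof}

For $x<x'$ we have $w_{x'}\in w_xW(\Phi_{>x})$. Hence \emph{$\eta(w_x)$ is non-increasing in $x$, and its last jump, if there is one, occurs at the depth}.

\head{b}{Proof of Theorem \ref{INDEX}\,(i) and (ii)}
Let $I=1$, let $n$ be minimal, and fix $K$. We claim that the points with $\est\le K$ satisfy
\begin{equation}\label{FIN}
\est(X,0)=c-\sum_{i=1}^k\frac{d_i}{1+x_i},\qquad d_i>0,
\end{equation}
where $(c,k,d_1,\dots,d_k)$ ranges over a finite set. Here $x_1<\dots<x_k$ are the jumps of $\eta(w_x)$ beyond $1/2$, and we also claim that their denominators are bounded. The denominators of the valuations divide the order of $w$. So for bounded $n$ the claim follows from \eqref{e3} and monotonicity. This settles type $E$.

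\smallskip
\noindent$\bullet$ \textsc{type} $A_n$. In the form \eqref{VERSAL} we have $F=y_1^2+y_2^2+f(z,t)$, with $f$ monic of degree $n+1$ in $z$. Minimality of $n$ forces $f$ to have multiplicity $n+1$. Hence $\rho_O\ge n+1$. As $|q|-1=1/(n+1)$, all valuations are at least $1$, and $w_x=1$ for $x<1$. Also $1+\eta(w_x)>0$ for all $x$, since it is the value of $\eta$ on a permutation matrix. Thus $\est\ge(n+1)/2$, and $n$ is bounded.

\smallskip
\noindent$\bullet$ \textsc{type} $D_n$. Here $F=y_1^2+y_2^2z+2y_2p(t)+f(z,t)$, with $f$ monic of degree $n-1$ in $z$. Consider a general section $t=\epsilon z$. If $\operatorname{ord}p=1$, it has type $A_1$, contradicting minimality. Otherwise, completing the square in $y_2$ shows that its Milnor number is the multiplicity of $zf-p^2$. This multiplicity is therefore $n$, which gives $\rho_O\ge n-1$. As $|q|-1=1/(2n-2)$, all valuations are at least $1/2$. So \eqref{e3} becomes
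\[
\est(X,0)=1+\int_{1/2}^\infty\frac{\vartheta(x)}{(1+x)^2}\,dx,\qquad\vartheta(x):=\eta(w_x)+\frac n2 .
\]

Write the roots as $\pm\varepsilon_i\pm\varepsilon_j$, so that $w_x$ is a signed permutation. A positive cycle of length $c$ contributes $c/2+1/c$ to $\vartheta$, and a negative one contributes $c/2-1/(2c)$. This is $0$ for a negative $1$-cycle and at least $3c/8$ for every other cycle.

Let $\lambda_i$ be the coefficient of $t^{1/2}$ in the period of $\varepsilon_i$. Let $S$ be the set of $i$ such that $\lambda_i^2=\lambda_j^2$ for some $j\ne i$. The roots of $\Phi_{>1/2}$ involve only indices in $S$. Monodromy changes the sign of $t^{1/2}$. Hence $w\varepsilon_i=w_x\varepsilon_i=-\varepsilon_i$ for all $x\ge1/2$ and all $i\notin S$, except for at most one index, which has $\lambda_i=0$. It thus suffices to bound $|S|$: then $\vartheta$ takes values in a finite set and $w$ has bounded order.

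Let $1/2\le x<3/2$. Suppose that two indices with $\lambda_i^2=\lambda_j^2$ are both negative $1$-cycles of $w_x$. Then some $\beta\in\Phi_{>1/2}$ satisfies $w_x\beta=-\beta$. Since $w_x$ preserves a positive system of $\Phi_{>x}$, we have $\val(\beta)\le x$. Since $w\beta+\beta\in\QQ\Phi_{>x}$, monodromy changes the sign of the leading term of the period of $\beta$. So $\val(\beta)\in\frac12+\ZZ$, which contradicts $1/2<\val(\beta)<3/2$. Hence at most half of $S$ consists of negative $1$-cycles, and $\vartheta\ge3|S|/16$ on $[1/2,3/2)$. As $\vartheta\ge0$ everywhere, $|S|$ is bounded in terms of $K$. The claim is proved.

\smallskip
By \eqref{FIN}, every sequence of points with $\est\le K$ has a subsequence along which $c,k,d_i$ are constant and each $x_i$ is constant or strictly increasing. Along it $\est$ is non-decreasing, which proves (i).

If the depth is bounded, \eqref{FIN} takes finitely many values, so the index is bounded. If the depth is unbounded, we can choose the subsequence with $x_k$ strictly increasing. Then $\est$ is strictly increasing and bounded, so its denominators are unbounded. This proves (ii).\qed

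\begin{examples}\label{EX}
\textbf{(i)} Let $F=t^N+y_1^\ell+\dots+y_r^\ell$, for any $N,\ell,r\geq2$ with $r/\ell+1/N>1$. Put $g=\gcd(N,\ell)$ and $c=(\ell+N(r-\ell))/g$. Let $Y\subset\mathbb P^{r-1}$ be the Fermat hypersurface of degree $\ell$. There is one step, with $\rho=N$ and $\gamma=e(Y)/\ell$. The bubble $B=\{\sum y_i^\ell=-1\}$ is smooth, with $e(B)=\ell(r-e(Y))$, and $T_P$ generates the free scalar action of $\mu_{\ell/g}$. Summing the series in Theorem \ref{MAIN} gives
\begin{align*}
\Est(X,0)&=\frac{\LL-1}{\LL^c-1}\Bigl(E(B/\mu_{\ell/g})+E(Y)\sum_{j=0}^{N/g-1}\LL^{j(r-\ell)+\lceil j\ell/N\rceil}\Bigr),\\
\est(X,0)&=\frac{N\,e(Y)+g^2\,(r-e(Y))}{\ell+N(r-\ell)}.
\end{align*}
For $N=n+1\equiv0$ or $1$ modulo $\ell$, the second formula gives the two Euler numbers of \cite[Thm.~1.8]{D}.

\smallskip
\noindent\textbf{(ii)} Let $X$ be $y_1y_2=\prod_j(z-z_j(t))$, where the $z_j$ are the Puiseux roots of a reduced Weierstrass polynomial. Up to a constant the periods are the differences $z_i-z_j$. Let $m_j(x)$ be the least common denominator of the exponents $\le x$ occurring in $z_j$. The cycle of $w_x$ through $j$ has length $m_j(x)$, so
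\[
\est(X,0)=\sum_j\int_0^\infty\frac{dx}{m_j(x)^2(1+x)^2}.
\]
This is additive over the branches of the plane curve. A branch $z^p=\mathrm{const}\cdot t^q$, with $p,q$ coprime, contributes $(pq+1)/(p+q)$. The Newton degenerate equation $y_1y_2=(z^2-t^3)^2-4t^5z-t^7$ has the single branch $z=t^{3/2}+t^{7/4}$, and gives $139/55$.

\smallskip
\noindent\textbf{(iii)} The points $y_1y_2=z^p-t^{p+1}$ have depth at most $3/2$. Their numbers $\est=(p^2+p+1)/(2p+1)$ have unbounded denominators. Conversely, $q+2$ distinct branches $z^2=\mathrm{const}\cdot t^q$, with $q\geq3$ odd, give depth $q/2$ and $\est=2q+1$.

\smallskip
\noindent\textbf{(iv)} For $y_1^2+y_2^3+y_3^5+t^7$ all valuations equal $7/30$. The eigenvalues of $w$ are the eight primitive $30$th roots of unity, so $\eta(w)=-4/15$. Formula \eqref{e3} gives $85/37$, in agreement with Proposition \ref{QH}.
\end{examples}

\head{c}{Proof of Theorem \ref{INDEX}\,(iii)}
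In Example \ref{EX}\,(ii), a branch with $p=2$ and $q\geq3$ odd contributes $2-3/(q+2)$. A branch with $p=3$ and $q=2^j-3$, $j\geq3$, contributes $3-8/2^j$. The classes of these numbers generate the torsion group $\QQ/\ZZ$, and hence generate it as a semigroup. By additivity over branches, every class occurs.

Now let $\varrho\in\QQ$, and choose such a germ with $\est(X,0)\equiv\varrho/2$ modulo $\ZZ$. Take a projective closure and resolve all other singular points. Then take a double cover branched along a smooth surface which avoids $0$. The resulting threefold $V$ has exactly two singular points, both analytically isomorphic to $(X,0)$.

Replacing their neighbourhoods by Milnor fibres produces a closed oriented $6$-manifold, whose Euler number is even. The two fibres are diffeomorphic, so $e(V\setminus\operatorname{Sing}V)$ is even. Hence $\est(V)\equiv\varrho$ modulo $2\ZZ$.

Blowing up a smooth point adds $2$ to $\est(V)$. Blowing up a smooth curve of genus $g$ in the smooth locus adds $2-2g$. After finitely many such blow-ups we reach $\est(V)=\varrho$. In dimension $r>3$, take the product of $\mathbb P^{r-3}$ with a threefold realizing $\varrho/(r-2)$.\qed

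\end{document}
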